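\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title{Designer Ideals from a Complex with Zero Differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ullery's theorem on ideals with prescribed maximal degree sequence. The proof changes one term in the resolution of a module and then reads off all the syzygy degrees of the ideal from a single direct sum.
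\end{abstract}

\maketitle

\section{Introduction}

Let $R=\C[x_0,\ldots,x_n]$, and let $M$ be a nonzero finitely generated graded $R$-module of projective dimension $r$. Its \newword{graded Betti numbers} are $\beta^R_{i,j}(M)=\dim\Tor_i^R(M,\C)_j$. Put
$$t_i(M)=\max\{j \mid \beta^R_{i,j}(M)\neq 0\}.$$
The list $(t_0(M),\ldots,t_r(M))$ is the \newword{maximal degree sequence} of $M$, and the largest of the numbers $t_i(M)-i$ is its \newword{Castelnuovo-Mumford regularity} $\reg M$.

The regularity of the ideal of a smooth projective variety is controlled by the degrees of its equations; see Bertram, Ein and Lazarsfeld \cite{BEL}. For arbitrary ideals only doubly exponential bounds hold \cite{BM,CS}, as is shown by the examples of Mayr and Meyer \cite{MM,BS}. McCullough \cite{M1} observed that in the classical examples the high regularity is already visible in the first syzygies. Ullery \cite{U} showed that it can instead appear arbitrarily late. She attached to a module $M$ a ``designer ideal'' $J_M$, supported on a linear space, which inherits the degree jumps of $M$. In the simplest case the quotient ring is the idealization $R\ltimes M$. See McCullough's survey \cite{M3} for that point of view, and \cite{M2} for the role of these ideals in limiting regularity bounds.

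Ullery's proof presents $J_M$ as an extension of the first syzygy module of $M$ by a power of the ideal of the linear space. It resolves the syzygy module over the larger polynomial ring, invokes the linear resolution of the power, joins the two resolutions with the Horseshoe Lemma, and compares degrees to rule out cancellation. She remarks that the argument can also be phrased with $\Tor$. In that form one has to control the connecting maps of a long exact sequence.

We keep her ideal but do not treat it as an extension. The minimal resolution of $M$, with only its zeroth term changed, is already a resolution of the quotient by $J_M$, and its differential vanishes when $x_0,\ldots,x_n$ are set to zero. As a result the proof needs neither of the two auxiliary resolutions, and it has no gluing step and no cancellation to exclude.

\begin{exmp}
Let $R=\C[x_0,x_1]$, $S=R[y]$ and $M=\big(R/(x_0^a,x_1^a)\big)(-1)$ with $a\geq1$. The maximal degree sequence of $M$ is $(1,a+1,2a+1)$. In the Koszul resolution of $M$, replace the zeroth term $R(-1)\cong Ry$ by $S/(y^2)=R\oplus Ry$. This gives
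$$0\to R(-2a-1)\to R(-a-1)^{2}\xrightarrow{\ (x_0^ay,\ x_1^ay)\ } S/(y^2),$$
a resolution of $S/J_M$ for $J_M=y\cdot(x_0^a,x_1^a,y)$. Both maps vanish modulo $(x_0,x_1)$. The ideal $J_M$ has maximal degree sequence $(a+1,2a+1,2a+2)$.
\end{exmp}

Here is the general statement.

\begin{thm}[Ullery \cite{U}]\label{main}
Let $S=R[y_1,\ldots,y_N]$ be standard graded, and let $I=(y_1,\ldots,y_N)$ be the ideal of the linear subspace $X=\P^n\subseteq\P^{n+N}$, so that $S/I=R$. Let $M$ be a finitely generated graded $R$-module whose maximal degree sequence $(t_0,\ldots,t_r)$ is strictly increasing. Assume that the least degree $k$ of a minimal generator of $M$ is positive and that
\begin{equation}\label{ineq}
\sum_j\beta^R_{0,j}(M)\leq\binom{k+N-1}{k}.
\end{equation}
Then some homogeneous ideal $J_M\subseteq S$ supported on $X$ has maximal degree sequence
$$(t_1,\ldots,t_r,\ t_r+1,\ldots,t_r+N)$$
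over $S$. In particular, $\reg J_M=\reg M+1$.
\end{thm}

\section{The Construction and the Proof}

We use two textbook facts. First, if $z$ is a regular sequence on a module $P$ and $K(z)$ is its Koszul complex, then $K(z)\otimes P$ resolves $P/zP$ \cite[\S1.6]{BH}. Second, a map of bounded double complexes that is a quasi-isomorphism on every row, or on every column, is a quasi-isomorphism of total complexes \cite[\S2.7]{W}. All maps below preserve the internal grading.

If $r=0$, the sequence asked for is $(t_0+1,\ldots,t_0+N)$. The complete intersection $(y_1^{t_0+1},y_2,\ldots,y_N)$ has this sequence, and regularity $t_0+1$, by its Koszul resolution. So assume $r\geq1$.

Let $F_\bullet$ be the minimal graded $R$-free resolution of $M$, regarded as a complex of $S$-modules killed by $I$. Let $e_1,\ldots,e_b$ be a homogeneous basis of $F_0$, with degrees $d_1,\ldots,d_b\geq k$. By \eqref{ineq} there are distinct monomials $u_1,\ldots,u_b$ of degree $k$ in $y_1,\ldots,y_N$. The ring $S/I^{k+1}$ is $R$-free on the $y$-monomials of degree at most $k$, so the $R$-linear map
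$$F_0\to S/I^{k+1},\qquad e_j\mapsto x_0^{d_j-k}u_j,$$
is injective. It is also $S$-linear, because $Iu_j\subseteq I^{k+1}$. The image of the composite $F_1\to F_0\to S/I^{k+1}$ is therefore an ideal $J_M/I^{k+1}$. We have $I^{k+1}\subseteq J_M\subseteq I$, so $J_M$ is supported on $X$. This is Ullery's ideal, for one choice of the embedding of $F_0$.

Composing with an injection does not change the kernel of $F_1\to F_0$. Hence
$$C:\qquad 0\to F_r\to\cdots\to F_2\to F_1\to S/I^{k+1}$$
is a resolution of $S/J_M$ by $S$-modules $C_p$ that are free over $R$. Put $\overline C=C/(x_0,\ldots,x_n)C$. Since $F_\bullet$ is minimal, \emph{the differential of $\overline C$ is zero}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $K(x)$ and $K(y)$ be the Koszul complexes over $S$ on the two sets of variables. The augmentations of $C$ and of $K(x)$ give $S$-linear maps
\begin{equation}\label{balance}
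K(x)\otimes_S S/J_M\ \longleftarrow\ K(x)\otimes_S C\ \longrightarrow\ \overline C .
\end{equation}
The left map is a quasi-isomorphism because each $K_q(x)$ is $S$-free. The right map is one because each $C_p$ is $R$-free, so that $K(x)\otimes_S C_p$ resolves $\overline C_p$. Both remain quasi-isomorphisms after tensoring with the finite free complex $K(y)$. As $K(y)\otimes_S K(x)$ is a free resolution of $\C$ and $\overline C$ has zero differential, we get
\begin{equation}\label{sum}
\Tor_i^S(S/J_M,\C)\ \cong\ \bigoplus_{p=0}^r H_{i-p}\big(K(y)\otimes_S\overline C_p\big).
\end{equation}

It remains to read off degrees. The $p$th summand vanishes unless $0\leq i-p\leq N$. In that range it is a subquotient of $\overline C_p(p-i)^{\binom N{i-p}}$, and for $p\geq1$ it is this whole module, since $I$ kills $\overline C_p$. The top degree of $\overline C_p$ is $t_p$ for $p\geq1$, and is $k\leq t_0$ for $p=0$. So the $p$th summand has top degree at most $t_p-p+i$, with equality for $p\geq1$.

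By hypothesis $t_p-p$ is nondecreasing in $p$. For $1\leq i\leq r+N$, the top degree of \eqref{sum} is therefore attained at the largest index in range, $p=\min(i,r)$. It equals $t_i$ if $i\leq r$, and $t_r+i-r$ if $i\geq r$. For $i>r+N$ every summand vanishes. Since $\Tor^S_{i-1}(J_M,\C)\cong\Tor^S_i(S/J_M,\C)$ for $i\geq1$, the ideal $J_M$ has the stated maximal degree sequence, and $\reg J_M=t_r-r+1=\reg M+1$.
\end{proof}

\begin{rem}
Diagram \eqref{balance} is the classical proof that $\Tor^R(S/J_M,\C)$ can be computed from either argument \cite[\S2.7]{W}. The point here is that its maps are linear over $S$, and not only over $R$.
\end{rem}

\section{Examples From Pure Modules}

We recall how the theorem yields the family of \cite[\S3]{U}. Fix $n\geq1$, $k\geq1$ and $d\geq0$. The minimal resolution of $R/(x_0,\ldots,x_n)^{d+1}$ is an Eagon-Northcott complex. It is pure, meaning that each term is generated in one degree, and these degrees are $(0,d+1,\ldots,d+n+1)$. After a shift, its dual resolves a module $M$ with $\binom{n+d}{n}$ generators and degrees
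$$(k,k+1,\ldots,k+n,\ k+n+d+1).$$
Whenever $\binom{n+d}{n}\leq\binom{k+N-1}{k}$, Theorem \ref{main} gives an ideal generated in degree $k+1$ with maximal degree sequence
$$(k+1,\ldots,k+n,\ k+n+d+1,\ldots,k+n+d+N+1).$$
Its regularity is $k+d+1$, although its resolution is linear before the $n$th syzygies. For fixed $n$ and $N\geq2$, the largest permitted $d$ has order $k^{(N-1)/n}$.

\section{Further Remarks}

The proof works over any field. It also never looks at the syzygies of $I^{k+1}$, so other ideals can take the place of that power. This weakens hypothesis \eqref{ineq} at no extra cost.

\begin{prop}
Let $d_1,\ldots,d_b$ be the degrees of the minimal generators of $M$. Theorem \ref{main} remains true if \eqref{ineq} is replaced by the following condition: there are monomials $u_1,\ldots,u_b$ in $y_1,\ldots,y_N$, none dividing another, with $1\leq\deg u_j\leq d_j$ for all $j$.
\end{prop}

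\begin{proof}
Let $Q\subseteq S$ be generated by the $y$-monomials that divide no $u_j$. Then $S/Q$ is $R$-free on the monomial divisors of the $u_j$, all of which have degree at most $t_0$. Moreover $I^{t_0+1}\subseteq Q\subseteq I$, and $Iu_j\subseteq Q$ because no $u_j$ divides another. Now repeat \S2 with $C_0=S/Q$ and $e_j\mapsto x_0^{d_j-\deg u_j}u_j$.
\end{proof}

For instance, when $N=3$ and $d\geq1$, the monomials $y_1,\ y_2^d,\ y_2^{d-1}y_3,\ldots,y_3^d$ accommodate a module with one generator of degree $1$ and $d+1$ more of degree $d$. Here \eqref{ineq} would allow only three generators in all.

\end{document}
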